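\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{Note}{\bf Note}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\OP}{\mathbb{O}P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\sym}{\nabla^{\mathrm{sym}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Rigidity of projective spaces along a single line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,g_0)$ be a complex, quaternionic or Cayley projective space with maximal sectional curvature $1$. We show that a metric on $X$ with sectional curvature at most $1$ is isometric to $g_0$ if it has the same $6$-jet as $g_0$ along one projective line. The $5$-jet does not suffice. We also find minimal closed sets whose neighborhoods determine the metric. In dimensions at least three, this removes both convexity and the lower curvature bound from a theorem of Connell, Islam, Nguyen and Spatzier.
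\end{abstract}

\maketitle

\section{Introduction}

A curvature bound can force a metric that is symmetric on part of a manifold to be symmetric everywhere. Results of this kind go back to Gromov \cite{BGS} and to Schroeder and Ziller \cite{SZ}. We study them for a simply connected compact rank one symmetric space $(X,g_0)$, scaled to have maximal sectional curvature $1$. All metrics are smooth, and $\kappa$ denotes sectional curvature.

Connell, Islam, Nguyen and Spatzier \cite[Theorem 1.1]{CINS} proved that a metric with $0\le\kappa\le1$ which equals $g_0$ outside a proper closed s-convex set is isometric to $g_0$. Here s-convex means that the set contains all minimizing segments between its points. They showed that $\kappa\ge0$ cannot be dropped on $S^2$, and asked about higher dimensions. For $S^n$ with $n\ge3$, an answer is contained in earlier work. Under the bound $\kappa\le1$, Andersson and Howard \cite{AH} only need the metric to be round near an equator, and Panov and Petrunin \cite{PP} only near a closed two-dimensional hemisphere. Mazet \cite{Mazet} characterized $S^n$ by the presence of a minimal $2$-sphere of area $4\pi$ and index at least $n-2$.

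Our main result concerns the remaining spaces $\CP^n$, $\HP^n$ ($n\ge2$) and $\OP^2$, which we call the \emph{projective spaces}. The two metrics are not assumed to agree on any open set.

\begin{theorem}\label{thm:main}
Let $(X,g_0)$ be a projective space, $L_0\subset X$ a projective line, and $r$ the $g_0$-distance from $L_0$. If $g$ is a metric on $X$ with $\kappa\le1$ and $|g-g_0|=o(r^6)$ as $r\to0$, then $g$ is isometric to $g_0$.
\end{theorem}

If the metrics agree on a neighborhood, the line can sometimes be replaced by a smaller set. Call a closed set $A\subset X$ \emph{rigid} if every metric on $X$ with $\kappa\le1$ that equals $g_0$ near $A$ is isometric to $g_0$. A \emph{round sphere} is a totally geodesic $2$-sphere of curvature $1$ in $X$. Put
\[
\rho_X=\pi\quad\text{if }X=\CP^n,\qquad \rho_X=\pi/2\quad\text{otherwise},
\]
and let $H$ be a closed disc of radius $\rho_X$ in a round sphere. Thus $H$ is a line in $\CP^n$, and a two-dimensional hemisphere in the other spaces.

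\begin{theorem}\label{thm:sets}
If $\dim X\ge3$, then $H$ is rigid.
\end{theorem}

The case $X=S^n$ is due to Panov and Petrunin. Both theorems hold for arbitrary complete manifolds in place of $(X,g)$, up to coverings; see Theorems \ref{thm:extension} and \ref{thm:jet}.

\begin{Note}
Theorem \ref{thm:sets} contains \cite[Theorem 1.1]{CINS} for $\dim X\ge3$, without the hypothesis $\kappa\ge0$. Indeed, let $D$ be a proper closed s-convex set. We may assume that it has an interior point $x$. If $X$ is a sphere, $D$ lies in an open hemisphere. Otherwise $D$ contains no line \cite[Proposition 2.8]{CINS}, so it misses the cut locus of $x$, which is a projective hyperplane. In both cases $D$ misses a copy of $H$.
\end{Note}

As in \cite{SZ,CINS}, we fill triangles using the equality case of a comparison theorem, and as in \cite{PP} we enlarge the symmetric region by sweeping. The new ingredient in Theorem \ref{thm:sets} is a Cauchy--Riemann equation, which shows that the fillings of nearby triangles fit together to a local isometry. Spherical rank rigidity is not used. Theorem \ref{thm:main} then follows from a strong unique continuation property of the inequality $\kappa\le1$.

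The method also strengthens the CAT(1) result \cite[Theorem 3.1]{CINS}.

\begin{corollary}\label{cor:cat}
Let $\dim X\ge3$, and let $g$ be a metric on $X$ that equals $g_0$ near one closed geodesic of $g_0$. If $g$ is CAT(1), then $g$ is isometric to $g_0$. This applies in particular if $\dim X$ is even and $0<\kappa\le1$.
\end{corollary}

Finally, we show that the exponent $6$ and the set $H$ are optimal.

\begin{theorem}\label{thm:sharp}
Let $\dim X\ge3$.
\begin{enumerate}
\item On every projective space there are metrics $g$, arbitrarily $C^\infty$-close to $g_0$ and not isometric to it, with $0<\kappa\le1$ and $|g-g_0|=O(r^6)$.
\item No proper closed subset of $H$ is rigid.
\item A closed ball of radius $\rho$ in $X$ is rigid if and only if $\rho\ge\rho_X$.
\end{enumerate}
\end{theorem}

We do not classify all rigid sets, and we leave the following open.

\begin{question*}
In $\HP^n$ and $\OP^2$, does contact of some finite order along the hemisphere $H$ suffice?
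\end{question*}

\section{Preliminaries}

From now on $\dim X\ge3$, and $G$ is the identity component of the isometry group of $X$. It is transitive on unit tangent vectors. We refer to \cite[Chapter 3]{Besse} for the geometry of $X$.

\subsection{Lines and round spheres}
The curvature of $X$ lies in $[\frac14,1]$, and every plane of curvature $1$ is tangent to a round sphere. Each round sphere lies in a maximal totally geodesic sphere of curvature $1$. This is $X$ itself if $X=S^n$, and otherwise a line, of dimension $2$, $4$ or $8$. A \emph{linear function} on a unit sphere is the restriction of a linear function on the surrounding Euclidean space.

In the rest of this subsection $X$ is a projective space. Put $s=\sin^2(r/2)$ and $N_\rho=\{r\le\rho\}$. When $X$ is realized as the set of rank one Hermitian projections, $s$ is an affine function and the lines are Euclidean spheres. Hence on each line, and on each round sphere, $s$ is a constant plus a linear function.

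For $x\in X$, choose a point of $L_0$ at distance $\pi$ from $x$, and let $L_x$ be the line joining it to $x$. Near $L_0$ the choice is unique and smooth in $x$. Since $s\ge0$ vanishes at the antipode of $x$ in $L_x$,
\begin{equation}\label{eq:Lx}
s|_{L_x}=\tfrac12 s(x)\bigl(1+\cos d(x,\cdot)\bigr).
\end{equation}
Next, let $\lambda_1\le\lambda_2$ be the extreme values of $s$ on a round sphere $\Sigma$. At points of $\Sigma$ with $s>0$, put
\[
p=\frac{(s-\lambda_1)(\lambda_2-s)}{s},\qquad q=\frac{\lambda_1\lambda_2}{s},\qquad t=p+q=\lambda_1+\lambda_2-s .
\]
Then $p,q\ge0$, and
\begin{equation}\label{eq:hess}
|\nabla^\Sigma s|^2=sp,\qquad \nabla^2s|_\Sigma=\tfrac12(t-s)g_0 .
\end{equation}

\begin{lemma}\label{lem:reduce}
There is a totally geodesic complex projective space $X'\subset X$ such that $X'\cap L_0$ is a line of $X'$, the function $r|_{X'}$ is the distance from that line, and every tangent vector of $X$ at a point with $0<r<\pi$ is carried into $TX'$ by an isometry preserving $L_0$.
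\end{lemma}

\begin{proof}
For $\CP^n$ take $X'=X$. For $\HP^n$ take the standard $\CP^n$, where $L_0=\{z''=0\}$ in homogeneous coordinates $z=(z',z'')\in\mathbb H^2\oplus\mathbb H^{n-1}$. Represent the vector by $(z,w)$ with $\langle z',w'\rangle=-\langle z'',w''\rangle$. Multiplying $z$ and $w$ by a unit quaternion makes this product complex. The pairs $(z',w')$ and $(z'',w'')$ then have complex Gram matrices, so an element of $Sp(2)\times Sp(n-1)$ makes all their entries complex.

In $\OP^2$, the line $L_0$ is the cut locus of a point $x_0$. Take a totally geodesic $\CP^2$ through $x_0$. The stabilizer $Spin(9)$ of $x_0$ is transitive on unit vectors at $x_0$. The stabilizer $Spin(7)$ of such a vector is transitive on the product $S^6\times S^7$ of the unit spheres in the nonzero eigenspaces of its Jacobi operator. So any two vectors at $x_0$ can be moved into $T_{x_0}X'$ together. Now apply the differential of $\exp_{x_0}$.
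\end{proof}

\subsection{Killing fields along a round sphere}
Let $\Sigma$ be a round sphere, $\nu$ its normal bundle, and $J$ the rotation of $T\Sigma$ by $\pi/2$. Let $E$ be the space of sections of $\nu$ that are normal components of Killing fields of $X$. For a unit vector $v\in T_x\Sigma$, the map
\begin{equation}\label{eq:onto}
E\to\nu_x\oplus\nu_x,\qquad \eta\mapsto(\eta(x),\nabla_v\eta),
\end{equation}
is onto, by transitivity of $G$. In particular the spaces $K_x=\{\eta\in E:\eta(x)=0\}$ form a smooth bundle $K$ over $\Sigma$.

\begin{lemma}\label{lem:I}
There is a smooth endomorphism $I$ of $K$ with $\nabla_v(I\eta)=\nabla_{Jv}\eta$ for all $\eta\in K_x$ and $v\in T_x\Sigma$.
\end{lemma}

\begin{proof}
Elements of $E$ are Jacobi fields along the geodesics of $\Sigma$. So $\eta\mapsto\nabla\eta(x)$ embeds $K_x$ in $\operatorname{Hom}(T_x\Sigma,\nu_x)$, and it suffices to show that the image is invariant under $A\mapsto AJ$.

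Let $e_1,e_2$ be an orthonormal basis of $T_x\Sigma$, ordered so that $R(e_1,e_2)$ acts on $T_x\Sigma$ as $J$. Its restriction $P$ to $\nu_x$ has norm at most $\frac23(1-\frac14)=\frac12$, by Berger's inequality \cite{Berger}. Since $X$ is symmetric, $R(e_1,e_2)$ generates isometries fixing $x$, and these preserve $\Sigma$. Thus the image of $K_x$ is invariant under $A\mapsto AJ-PA$. The operators $A\mapsto AJ$ and $A\mapsto PA$ are skew and commute. The first has eigenvalues $\pm i$, and those of the second have modulus at most $\frac12$. On a common eigenvector, the eigenvalue of their difference therefore determines that of the first. Hence the first is a polynomial in the difference.
\end{proof}

\subsection{Linearized curvature}
For a symmetric $2$-tensor $h$ and a plane $P$ of curvature $1$, set
\[
\cL h(P)=-\frac{d}{d\tau}\Big|_{\tau=0}\kappa_{g_0+\tau h}(P).
\]
Write $|h|_2=|h|+|\nabla h|+|\nabla^2h|$. If $g_0+h$ has $\kappa\le1$, then wherever $|h|_2$ is small,
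\begin{equation}\label{eq:quad}
\cL h\ge-C|h|_2^2 .
\end{equation}
By the Gauss equation, the values of $\cL h$ on the tangent planes of a round sphere $\Sigma$ depend only on the induced tensor $h|_\Sigma$. As $S^2$ has no nonzero holomorphic quadratic differentials, we can write
\begin{equation}\label{eq:split}
h|_\Sigma=\sym\xi+2e\,g_0,\qquad\text{and then}\qquad \cL h=\Delta e+2e\ \text{ on }\Sigma .
\end{equation}
Here $e$ is a function, $\xi$ is a $1$-form, and $\sym\xi(v,v)=(\nabla_v\xi)(v)$. In particular, \emph{on every round sphere $\cL h$ is $L^2$-orthogonal to the linear functions}. If $e$ is a function of $s$ on $\Sigma$, then \eqref{eq:hess} gives
\begin{equation}\label{eq:ode}
\cL h=sp\,e''+(t-s)e'+2e .
\end{equation}
Primes denote $d/ds$ with $\lambda_1,\lambda_2$ fixed, so $t'=-1$ and $q'=-q/s$.

\section{Extension of local isometries}

In this section and the next, $(Y,g)$ is a complete connected Riemannian manifold with $\kappa\le1$ and $\dim Y=\dim X$. Theorem \ref{thm:sets} is the case $Y=(X,g)$, $f=\mathrm{id}$ of the following result.

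\begin{theorem}\label{thm:extension}
If $f$ is a local isometry from a neighborhood of $H$ in $X$ to $Y$, then $f$ agrees near $H$ with a Riemannian covering $X\to Y$.
\end{theorem}

A \emph{germ along} $A\subset X$ assigns to each $x\in A$ the germ at $x$ of a local isometry into $Y$, in such a way that nearby germs come from a single local isometry. Two germs along a connected set agree if they agree at one point. A germ along $A$ extends to an open neighborhood of $A$ in $X$: if representatives on small balls $B(x,3\delta_x)$ induce the given germs at all points of $A$ in their domains, then their restrictions to the balls $B(x,\delta_x)$ are compatible.

The main step is to assemble a family of surfaces into a local isometry.

\begin{lemma}\label{lem:thicken}
Let $\Omega$ be a connected open subset of a round sphere $\Sigma$, and $\mathcal U$ an open neighborhood of $1\in G$. Let $\Phi:\mathcal U\times\Omega\to Y$ be smooth, with each $\Phi_a=\Phi(a,\cdot)$ a totally geodesic isometric immersion. Suppose that $\Phi(a,y)=f(ay)$ on $\mathcal U\times\Omega_0$, where $\Omega_0\subset\Omega$ is open and nonempty and $f$ is a local isometry. Then there is a germ along $\Omega$ that agrees with $f$ along $\Omega_0$.
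\end{lemma}

\begin{proof}
We will show that $d\Phi$ vanishes on the tangent spaces to the fibers of the submersion $(a,y)\mapsto ay$. Given this, near each $(1,x)$ we have $\Phi(a,y)=F(ay)$ for a smooth map $F$ whose germ at $x$ is unique. The differential of $F$ preserves the lengths of the vectors tangent to the spheres $a\Sigma$. These vectors fill an open subset of $T_yX$ for each $y$ near $x$. So $F^*g=g_0$ near $x$, and the lemma follows.

Replacing $\Sigma$ by $a\Sigma$, it is enough to work at $a=1$. For a Killing field $\xi$ put $\widetilde\xi=\partial_\tau\Phi(\exp\tau\xi,\cdot)|_{\tau=0}$. We must show that $\widetilde\xi(x)=d\Phi_1(\xi(x))$ whenever $\xi(x)\in T_x\Sigma$.

A $1$-form on $\Omega$ that is constant on the velocity of each geodesic is dual to a Killing field. So it vanishes if it vanishes on $\Omega_0$. Applied to $v\mapsto\langle\widetilde\xi,d\Phi_1v\rangle-\langle\xi,v\rangle$, this shows that the tangential parts of $\xi$ and $\widetilde\xi$ correspond.

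The normal part of $\widetilde\xi$ is a Jacobi field along each geodesic of $\Omega$, so it is determined by its restriction to $\Omega_0$. It therefore depends only on the normal part $\eta\in E$ of $\xi$, and we denote it by $V_\eta$. Wronskians of Jacobi fields are constant, so the same principle for $1$-forms gives
\begin{equation}\label{eq:wronski}
\langle\nabla_vV_\eta,V_\zeta\rangle-\langle V_\eta,\nabla_vV_\zeta\rangle
=\langle\nabla_v\eta,\zeta\rangle-\langle\eta,\nabla_v\zeta\rangle
\qquad(\eta,\zeta\in E,\ v\in T\Omega).
\end{equation}
For $v\ne0$, the right side is a form of rank $2(\dim X-2)$ on $E$, by \eqref{eq:onto}. As $\dim Y=\dim X$, the vectors $V_\zeta(x)$ must span the normal space of $\Phi_1$ at each $x$.

Define a bundle map $w$ on $K|_\Omega$ by $w(\eta)=V_\eta(x)$ for $\eta\in K_x$. It vanishes over $\Omega_0$, and it remains to show that $w=0$. For $\eta\in K_x$, Lemma \ref{lem:I} and \eqref{eq:wronski} give $\langle\nabla_vV_{I\eta}-\nabla_{Jv}V_\eta,V_\zeta\rangle=O(|w|)$ at $x$ for every $\zeta$. Hence, locally uniformly in $x$,
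\begin{equation}\label{eq:CR}
\nabla_vV_{I\eta}-\nabla_{Jv}V_\eta=O(|w|).
\end{equation}
Now let $x\mapsto\eta_x$ be a local section of $K$, viewed as an $E$-valued function. Differentiating $\eta_x(x)=0$ gives $(\partial_v\eta)(x)=-\nabla_v\eta_x$, and likewise for $I\eta$. Thus $\partial_v(I\eta)-\partial_{Jv}\eta$ lies in $K_x$. Together with \eqref{eq:CR}, this yields
\[
\nabla_v\bigl(w(I\eta)\bigr)-\nabla_{Jv}\bigl(w(\eta)\bigr)=O(|w|).
\]
Using this for both $v$ and $Jv$, we get $(\nabla_v+i\nabla_{Jv})\bigl(w(I\eta)+iw(\eta)\bigr)=O(|w|)$.

Let $\eta$ run through a local frame of $K$, and collect the components of the fields $w(I\eta)+iw(\eta)$ into one vector-valued function $W$. Then $|W|$ is comparable to $|w|$, and $|\bar\partial W|\le C|W|$ in a conformal coordinate. By Carleman's unique continuation theorem \cite[Section 2]{FHS}, a smooth solution of this inequality on a disc vanishes if it vanishes on a nonempty open set. Hence $w=0$ on $\Omega$.
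\end{proof}

\begin{lemma}\label{lem:triangle}
Let $T$ be a nondegenerate convex geodesic triangle in an open hemisphere of a round sphere. Let $f$ be a local isometry defined near $\partial T$ in $X$, such that $f(\partial T)$ lies in an open convex CAT(1) subset of $Y$. Then there is a germ along the interior of $T$ that agrees with $f$ near a vertex.
\end{lemma}

\begin{proof}
For $a\in G$ near $1$, the curve $f(a\,\partial T)$ is a geodesic triangle in the CAT(1) subset, with the same sides and angles as $T$. In a CAT(1) space, a triangle of perimeter less than $2\pi$ with an angle equal to its comparison angle spans a convex set isometric to the solid comparison triangle \cite[Proposition 3.16]{Ballmann}. So $f\circ a|_{\partial T}$ extends to a distance preserving map $\Phi_a:T\to Y$.

Near a vertex $z$, both $\Phi_a$ and $f\circ a$ send short chords of $T$ to the unique short geodesics with the given endpoints. Thus they agree on a neighborhood of $z$ in $T$, which can be chosen independent of $a$. It follows that $\Phi_a=\exp_{f(az)}\circ\, d(f\circ a)_z\circ\exp_z^{-1}$ on $T$. This is jointly smooth, so Lemma \ref{lem:thicken} applies.
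\end{proof}

Call a point $x\notin U$ \emph{accessible} from a set $U\subset X$ if
\begin{itemize}
\item $U$ contains a punctured neighborhood of $x$ in some round sphere, and
\item $x$ has arbitrarily small open neighborhoods $O$ with $O\cap U$ connected.
\end{itemize}

\begin{lemma}\label{lem:sweep}
Let $M\subset X$ be a submanifold, $D\subset M$ a closed subset, and $\psi:M\to\mathbb R$ a continuous function. Put $U_\tau=(M\setminus D)\cup\{\psi<\tau\}$. Suppose that every $U_\tau$ is nonempty and connected, every $D\cap\{\psi\le\tau\}$ is compact, and every $x\in D$ is accessible from $U_{\psi(x)}$. Then every germ along $M\setminus D$ extends to $M$.
\end{lemma}

\begin{proof}
Extensions to $U_\tau$ are unique, and $U_\tau=M\setminus D$ for $\tau\le\min_D\psi$. So it suffices to extend a germ $f$ along $U_\tau$ to some $U_{\tau'}$ with $\tau'>\tau$.

Let $x\in D$ with $\psi(x)=\tau$. On a punctured disc about $x$ in a round sphere, $f$ is Lipschitz, so it has a limit in $Y$ at $x$. A small ball about this limit is convex and CAT(1). Apply Lemma \ref{lem:triangle} to a small triangle $T$ in the disc, with $x$ in its interior. The resulting germ agrees with $f$ along the connected set $\operatorname{int}T\setminus\{x\}$. A representative of it near $x$ therefore agrees with $f$ along $O\cap U_\tau$ for a small neighborhood $O$ of $x$.

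The representatives obtained at nearby points $x$ are compatible, since these points lie in the closure of $U_\tau$. So $f$ extends to $U_\tau\cup(D\cap\{\psi=\tau\})$, and then to an open neighborhood of this set. By compactness, that neighborhood contains some $U_{\tau'}$ with $\tau'>\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
We first obtain a germ along a whole round sphere. For $\CP^n$ we have one already. Otherwise $H=\{x_4=0,\ x_3\le0\}$ in a totally geodesic unit sphere $S^3\subset X$. Put $x'=(x_1,x_2)$. For small $\delta>0$, the map $f$ is defined near the set
\[
W=\{x\in S^3: x_3+|x_4|/\delta<2\delta|x'|\}\supset H .
\]
On $M=\{x_4>0\}$ use the coordinates $y=(x',x_3)/x_4\in\mathbb R^3$, in which round spheres are affine planes. Take
\[
D=M\setminus W=\{y_3\ge2\delta|y'|-1/\delta\},\qquad \psi=y_3-\delta\sqrt{1+|y'|^2}.
\]
The sets $D\cap\{\psi\le\tau\}$ are compact, and $U_\tau$ is the region below the graph of a continuous function. The level sets of $\psi$ are graphs of strictly convex functions, so each tangent plane lies below the graph except at its point of contact. Hence Lemma \ref{lem:sweep} applies, and we obtain a germ along $W\cup M$. This set contains the round sphere $\Sigma=\{x_4=\delta x_3/2\}$, which meets $H$.

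Next let $L_0$ be the maximal totally geodesic sphere of curvature $1$ containing $\Sigma$. If $L_0\ne\Sigma$, apply Lemma \ref{lem:sweep} with $M=L_0$, $\psi=d(\cdot,\Sigma)$ and $D=\{\psi\ge\delta'\}$ for small $\delta'$. To check accessibility at $x$, let $z\in\Sigma$ be a nearest point. On the great sphere spanned by $x$ and $T_z\Sigma$, we have $\sin\psi=\sin\psi(x)\,|\cos d(x,\cdot)|$, so $x$ is a strict local maximum. The connectedness conditions hold because the level sets of $\psi$ are regular hypersurfaces, except for the last, which has codimension $3$.

If $X$ is a projective space, apply the lemma once more with $M=X$, $\psi=r$ and $D=\{r\ge\delta''\}$. By \eqref{eq:Lx}, the point $x\in D$ is a strict maximum of $r$ on $L_x$. The level sets of $r$ are regular hypersurfaces, except for $\{r=\pi\}$, which has codimension at least $4$.

In all cases we get a local isometry $X\to Y$ that agrees with $f$ near $H$. It is a covering because $X$ is complete.
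\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cat}]
The closed geodesic is an equator of a round sphere $\Sigma$, and the identity defines a germ into $Y=(X,g)$ along an open band $A\subset\Sigma$ around it. In each open hemisphere choose a convex triangle $T$ whose interior contains the corresponding component of $\Sigma\setminus A$. Lemma \ref{lem:triangle} gives a germ along $\operatorname{int}T$, and it agrees with the given one along the connected set $A\cap\operatorname{int}T$. So we have a germ along $\Sigma$, and Theorem \ref{thm:extension} applies.

If $\dim X$ is even and $0<\kappa\le1$, the injectivity radius is at least $\pi$ by Klingenberg's theorem. Then $g$ is CAT(1) by \cite[Proposition II.4.16]{BH}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We prove the following more general statement.

\begin{theorem}\label{thm:jet}
Let $X$ be a projective space, and $f$ a smooth map from a neighborhood of $L_0$ to $Y$ with $|f^*g-g_0|=o(r^6)$. Then there is a Riemannian covering $X\to Y$ that agrees with $f$ on $L_0$.
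\end{theorem}

It reduces to a linear statement on $\CP^n$. We call a quantity \emph{flat} if it is $O(r^k)$, or $O(\rho^k)$, for every $k$.

\begin{proposition}\label{prop:linear}
Let $h$ be a smooth symmetric $2$-tensor near $L_0\subset\CP^n$ with $h(\partial_r,\cdot)=0$ and $h=O(r^7)$.
\begin{enumerate}
\item If $\cL h\ge-Cr^{2k}$ for an integer $k\ge5$, then $h=O(r^{2k-2})$.
\item Suppose that $h$ is flat, and that $\cL h\ge-\eps(\rho)$ over $N_\rho$ for small $\rho$, where $\eps>0$ is nondecreasing and flat. Then $|h|\le C\eps(\rho)^{3/4}$ on $N_\rho$ for small $\rho$. The constants are uniform over $C^\infty$-bounded families of such $h$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:jet}]
By smoothness, $f^*g-g_0=O(r^7)$. Let $\Psi$ be the normal exponential map of $L_0$ for $f^*g$, composed with the inverse of that for $g_0$. The Christoffel symbols differ by $O(r^6)$, so $\Psi=\mathrm{id}+O(r^8)$. Hence $h=(f\circ\Psi)^*g-g_0$ is $O(r^7)$, and $h(\partial_r,\cdot)=0$ by the Gauss lemma. By Theorem \ref{thm:extension}, it suffices to show that $h=0$ near $L_0$.

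Proposition \ref{prop:linear} holds on every projective space. To see this, apply it to the tensors $(a^*h)|_{X'}$, where $a$ ranges over the isometries preserving $L_0$, and use Lemma \ref{lem:reduce}. Restriction to $X'$ does not change $\cL$ on the lines of $X'$, by \eqref{eq:split}.

If $h=O(r^j)$ with $j\ge7$, then $\cL h\ge-Cr^{2j-4}$ by \eqref{eq:quad}. Part (1) gives $h=O(r^{2j-6})$. Since $2j-6>j$, it follows that $h$ is flat.

We record an interpolation inequality. Let $\Theta$ be a smooth tensor, $B$ a ball of small radius $\delta$, and $y$ a point within $10\delta$ of its center. Taylor's formula and the equivalence of norms on polynomials give, for $j\le k$,
\begin{equation}\label{eq:taylor}
|\nabla^j\Theta(y)|\le C\delta^{-j}\Bigl(\frac1{\operatorname{vol}B}\int_B|\Theta|+\delta^k\Bigr),
\end{equation}
where $C$ depends on $k$ and a $C^k$ bound for $\Theta$.

Suppose that $\mu(\rho)=\max_{N_\rho}|h|$ is positive for all $\rho>0$. By flatness, $\delta=\mu(\rho)^{1/8}$ is less than $\rho$ for small $\rho$. Then \eqref{eq:taylor} with $k=8$ gives $|h|_2\le C\mu(\rho)^{3/4}$ on $N_\rho$. By \eqref{eq:quad}, part (2) applies with $\eps=C\mu^{3/2}$, and it gives $\mu\le C\mu^{9/8}$. This is impossible, since $\mu(\rho)\to0$.
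\end{proof}

In the rest of this section $X=\CP^n$. We regard $\phi=\cL h$ as a function on the manifold of pairs $(x,L)$, where $L$ is a line and $x\in L$.

\subsection{Recovering $h$ from $\cL h$}
For a line $L$ and $l\ge0$, put
\[
\|\phi\|_{L,l}=\max_{j\le2}\bigl\|\,y\mapsto\partial_a^j|_{a=1}\,\phi(ay,aL)\,\bigr\|_{C^l(L)},\qquad a\in G .
\]
This involves only two derivatives transverse to $L$, which is essential for the sharp exponent. Let $\cD h(v)$ be the derivative at $\tau=0$ of the bilinear form $(\nabla_vR)(\cdot,v,v,\cdot)$ of the metric $g_0+\tau h$. It is a cubic polynomial in $v$. Since $g_0$ has parallel curvature, $\cD(\sym\xi)=0$ for every $1$-form $\xi$.

The next lemma is a local, quantitative relative of the infinitesimal rigidity theorem for $\CP^n$ of Tsukamoto \cite{Tsukamoto}; see also \cite{GG}. We split the geodesic spray in the manner of Guillemin and Kazhdan \cite{GK}.

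\begin{lemma}\label{lem:line}
There are $C$ and $l$, depending only on $n$, with the following property. If $h$ is defined near a line $L$ and its $6$-jet vanishes at some $o\in L$, then $|\cD h(v)|\le C\|\phi\|_{L,l}$ for all unit vectors $v\in TL$.
\end{lemma}

\begin{proof}
Choose a submanifold $\mathcal A\subset G$ through $1$ such that $a\mapsto aL$ parametrizes the lines near $L$. A nonzero vector is tangent to exactly one line, so $(a,v)\mapsto a_*v$ identifies $\mathcal A\times(TL\setminus0)$ with an open set $W\subset TX$. As in \eqref{eq:split}, write
\[
(a^*h)|_L=\sym\xi_a+2e_ag_0 .
\]
We require that $e_a$ be orthogonal to the linear functions, and that $\xi_a$ and $d\xi_a$ vanish at $o$. This determines $e_a$ and $\xi_a$, and they are smooth in $a$. Define functions on $W$ by $u(a_*v)=\xi_a(v)$ and $\hat e(a_*v)=2e_a|v|^2$.

Let $z^j$ be holomorphic coordinates on $X$, with fiber coordinates $v^j$. Since $g_0$ is K\"ahler, its geodesic spray is $Z+\bar Z$, where $Z=v^j\partial_{z^j}-\Gamma^j_{km}v^kv^m\partial_{v^j}$. Note that $\bar Z$ commutes with $\partial_{v^j}$ and annihilates $|v|^2$. By construction,
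\begin{equation}\label{eq:transport}
(Z+\bar Z)u=h(v,v)-\hat e .
\end{equation}

Call a function on $W$, depending linearly on $h$, \emph{$j$-controlled} if each of its derivatives with at most $j$ differentiations in $a$ is bounded on $\{a=1,\ |v|=1\}$ by $C\|\phi\|_{L,l}$, for some $C$ and $l$ independent of $h$. Applying a vector field lowers $j$ by at most one. Applying $Z$ or $\bar Z$ does not lower it, as these fields are tangent to the slices $a=\mathrm{const}$.

By \eqref{eq:split} and elliptic estimates, $\hat e$ is $2$-controlled. With our normalization, the $k$-jet of $\xi_a$ at $o$ is a linear function of the $(k-1)$-jet of $\sym\xi_a$ there. Since the $6$-jet of $h$ vanishes at $o$, we obtain:
\begin{itemize}
\item[$(*)$] At unit vectors in $T_oL$, the derivatives of $u$ of order at most five, with at most two differentiations in $a$, are bounded by $C\|\phi\|_{L,l}$.
\end{itemize}

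\begin{claim*}
The Hessian of $u$ along the fibers of $TX$ is $0$-controlled.
\end{claim*}

The function $u$ is real linear on each complex tangent line. So $u=u_++u_-$, where $u_+(\lambda v)=\lambda u_+(v)$ for $\lambda\in\mathbb C^*$ and $u_-=\overline{u_+}$. Separating types in \eqref{eq:transport} gives
\begin{equation}\label{eq:types}
\bar Zu_-=h^{0,2},\qquad \bar Zu_++Zu_-=h^{1,1}-\hat e,
\end{equation}
where $h^{i,j}$ is the part of $h(v,v)$ of degree $i$ in $v$ and $j$ in $\bar v$.

Put $F_j=\partial_{v^j}u_-$. The first equation gives $\bar ZF_j=0$. Moreover, $|v|^{-2}F_j\,dz^j$ is multiplied by $\lambda^{-2}$ when $v$ is multiplied by $\lambda$. Along each line $aL$ it therefore defines, after pulling back by $a$, a holomorphic section of
\[
T^*X|_L\otimes(TL)^2\cong\cO(2)\oplus\cO(3)^{n-1}.
\]
Here we used $TX|_L\cong\cO(2)\oplus\cO(1)^{n-1}$. Such a section is determined linearly by its $3$-jet at $o$. By $(*)$, the functions $F_j$ are $1$-controlled.

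Put $B_{jk}=\partial_{v^j}\partial_{v^k}u_+$. The second equation in \eqref{eq:types} gives
\[
-\bar ZB_{jk}=\partial_{v^j}\partial_{v^k}\hat e+\partial_{v^j}ZF_k+\partial_{z^k}F_j-2\,\partial_{v^j}\bigl(\Gamma^i_{km}v^mF_i\bigr).
\]
The right side is $0$-controlled. Along $L$, the $B_{jk}$ define a section $B$ of $S^2T^*X|_L\otimes TL$, on which $\bar Z$ acts as $\bar\partial$. This bundle is a sum of line bundles of nonpositive degree, so a holomorphic section that vanishes at $o$ is zero. Ellipticity gives $\|B\|_{C^k}\le C_k(\|\bar\partial B\|_{C^k}+|B(o)|)$ for every $k$. By $(*)$, $B$ is $0$-controlled. Every second fiber derivative of $u$ is a combination of the $B_{jk}$, first derivatives of the $F_j$, and their conjugates. This proves the Claim.

Now take a short unit speed geodesic $\gamma$ in $L$, and Fermi coordinates $(x^0,x^i)$ on $X$ along it, with $\dot\gamma=\partial_0$. Let $\xi$ be the $1$-form whose value at $x$ is the fiber derivative of $u$ at $\partial_0|_x$. By homogeneity, the function $u-\xi$ and its differential vanish on the section $\partial_0$. So its $2$-jet along the curve $\dot\gamma\subset TX$ is determined by the fiber Hessian of $u$.

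The tensor $\tilde h=h-\sym\xi$ satisfies $\tilde h(v,v)=\hat e+(Z+\bar Z)(u-\xi)$. The spray is tangent to the curve $\dot\gamma$. Hence, by the Claim, the $2$-jet of the function $\tilde h(v,v)$ along $\dot\gamma$ is bounded by $C\|\phi\|_{L,l}$, together with its first three $x^0$-derivatives. This $2$-jet contains the quantities
\[
\tilde h_{00},\quad \partial_i\tilde h_{00},\quad \partial_i\partial_j\tilde h_{00},\quad \tilde h_{0i},\quad \partial_j\tilde h_{0i},\quad \tilde h_{ij}\qquad\text{on }\gamma .
\]
The Christoffel symbols of $g_0$ vanish on $\gamma$. So these quantities and their $x^0$-derivatives determine the variations of $R_{i00j}$ and of all $\Gamma^\alpha_{0\beta}$ along $\gamma$, and hence the variation of $(\nabla_0R)_{i00j}$. Since $\cD h=\cD\tilde h$, the lemma follows.
\end{proof}

Fix this $l$. For $x$ near $L_0$, let $\cG(x,\delta)$ be the set of lines through $x$ making an angle at most $\delta/2$ with $L_x$. Each is the image of $L_x$ under a rotation about $x$ that moves no point by more than $\delta$. By \eqref{eq:Lx}, each lies in $N_{r(x)+\delta}$.

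\begin{corollary}\label{cor:recover}
For $h$ as in Proposition \ref{prop:linear} and small $0<\delta\le\rho$,
\[
\max_{N_\rho}|h|\le C(\rho/\delta)^3\sup_{L\subset N_{\rho+\delta}}\|\phi\|_{L,l}.
\]
\end{corollary}

\begin{proof}
Let $S$ be the supremum. For $x\in N_\rho\setminus L_0$, let $\Pi\cong\CP^2$ be the plane spanned by $x$ and $L_0$. It contains $L_x$, it is tangent to $\partial_r$, and each of its lines meets $L_0$. Apply Lemma \ref{lem:line} to the lines of $\cG(x,\delta)$ in $\Pi$. It bounds the cubic polynomial $\cD h|_{T_x\Pi}$ by $CS$ on a ball of radius $\delta/4$ about a unit vector. Hence $|\cD h(\partial_r)|\le C\delta^{-3}S$ on $N_\rho\setminus L_0$.

The geodesics normal to $L_0$ are the same for all the metrics $g_0+\tau h$. Let $V$ be the variation field of a family of them. In a $(g_0+\tau h)$-parallel orthonormal frame with fixed initial value, its components solve $V_\tau''+R_\tau V_\tau=0$. The values of $V_\tau$, $V_\tau'$ and $R_\tau$ on $L_0$ do not depend on $\tau$, and $\partial_\tau R_\tau'=\cD h(\partial_r)$ at $\tau=0$. Integrating, we get $|\partial_\tau R_\tau|\le Cr\delta^{-3}S$, and then $|\partial_\tau V_\tau|\le Cr^3\delta^{-3}S|V|$ at $\tau=0$. Finally, $h(V,V)=\partial_\tau|V_\tau|^2$, and every vector orthogonal to $\partial_r$ is a value of such a field $V$.
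\end{proof}

\subsection{Finite order of vanishing}

\begin{proof}[Proof of Proposition \ref{prop:linear}(1)]
Let $\bar h$ be the average of $h$ over the group $U(2)\times U(n-1)$ preserving $L_0$. Then $\cL\bar h$ is the average $\bar\phi$ of $\phi$, and $\bar\phi\ge-Cs^k$.

Off $L_0$, split $T_xX$ orthogonally as $E_0\oplus E_1\oplus E_2$, with $E_0=\mathbb C\partial_r$ and $E_1=T_xL_x$. By invariance,
\[
\bar h=\alpha\,(g_0|_{E_0}-dr^2)+\beta\,g_0|_{E_1}+\gamma\,g_0|_{E_2}.
\]
The coefficients are smooth even functions of $r$, and they are $O(r^7)$. So they are smooth functions of $s$, and they are $O(s^4)$.

The eigenvalues of $\nabla^2s$ on $E_0,E_1,E_2$ are $\frac12-s$, $-\frac s2$ and $\frac{1-s}2$, and $ds^2=s(1-s)\,dr^2$. Define $F(s)$ by $F'=\alpha/(s(1-s))$ and $F(0)=0$. Adding $\sym(F\,ds)=\alpha\,dr^2+F\nabla^2s$ to $\bar h$ leaves $\bar\phi$ unchanged. The new tensor is a multiple of $g_0$ on each $E_i$, again with coefficients $O(s^4)$. By \eqref{eq:hess}, a unit vector $v=v_0+v_1+v_2$ tangent to a line satisfies $(1-s)|v_0|^2=p$ and $|v_2|^2=q$. So on every line the new tensor equals $2e\,g_0$, where
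\[
e=f_0(s)+f_1(s)\,t+f_2(s)\,q .
\]
The $f_i$ are smooth, independent of the line, and $O(s^4)$. If $n=2$, then $q=0$ and we take $f_2=0$. Apart from this restriction, all small triples $s>0$, $p\ge0$, $q\ge0$ occur.

The Taylor expansion of $e$ consists of homogeneous terms
\[
e_m=s^{m-1}(c_0s+c_1t+c_2q),\qquad m\ge4,
\]
with $c_1=c_2=0$ when $m=4$. Formula \eqref{eq:ode} takes $e_m$ to a homogeneous polynomial $\phi_m(s,p,q)$ of degree $m$. Suppose that the first nonzero term $e_m$ has $m<k$. Then $\bar\phi=\phi_m+O((s+t)^{m+1})$, so $\phi_m\ge0$ by scaling. We compute $\phi_m(1,p,0)=A_2p^2+A_1p+A_0$, where
\[
A_2=(m-1)^2c_1,\qquad A_1=m^2c_0-(3m-4)c_1,\qquad A_0=c_1-(m-2)c_0 .
\]
If $m=4$, this is $c_0(16p-2)$, which forces $c_0=0$.

Let $m\ge5$. Nonnegativity for $p\ge0$ means that $A_0,A_2\ge0$ and $A_1\ge-2\sqrt{A_0A_2}$. The formulas above give
\begin{align*}
0&=\tfrac{2(m-4)}{m-1}A_2+(m-2)A_1+m^2A_0\\
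&\ge\tfrac{2(m-4)}{m-1}A_2-2(m-2)\sqrt{A_0A_2}+m^2A_0 .
\end{align*}
The last expression is positive definite in $\sqrt{A_0}$ and $\sqrt{A_2}$, because
\[
2m^2(m-4)-(m-1)(m-2)^2=m^3-3m^2-8m+4>0\qquad(m\ge5).
\]
So $c_0=c_1=0$. Then $\phi_m(1,0,q)=c_2q\bigl((m-2)q-(m-4)\bigr)$, which forces $c_2=0$. In both cases $e_m=0$, a contradiction.

Thus $\bar\phi=O((\lambda_1+\lambda_2)^k)$, so $\bar\phi$ vanishes to order $2k$ along the submanifold $\{(x,L_0):x\in L_0\}$. The smooth function $\phi+Cs^k$ is nonnegative. Its lowest nonzero Taylor term along this submanifold is therefore nonnegative, and has nonzero average. Hence $\phi$ also vanishes to order $2k$. It follows that $\|\phi\|_{L,l}=O(\rho^{2k-2})$ for $L\subset N_{2\rho}$. Now apply Corollary \ref{cor:recover} with $\delta=\rho$.
\end{proof}

\subsection{Infinite order of vanishing}

\begin{proof}[Proof of Proposition \ref{prop:linear}(2)]
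The function $v\mapsto|v|^4\cL h(\mathbb Cv)$ is a quartic form $\phi_x$ on $T_xX$, depending smoothly on $x$. Let $|\phi|_{x,\delta}$ be the maximum of $|\phi(x,\cdot)|$ on $\cG(x,\delta)$. By equivalence of norms on polynomials, this maximum is comparable to the mean over $\cG(x,\delta)$. For the same reason, for $\delta\le\delta'$,
\begin{equation}\label{eq:poly}
|\phi|_{x,\delta'}\le C(\delta'/\delta)^4|\phi|_{x,\delta},\qquad |\phi_x|\le C\delta^{-4}|\phi|_{x,\delta}.
\end{equation}
Put $M(\rho)=\int_{N_\rho}|\phi|_{x,\rho}\,dx$.

\begin{claim*}
For small $\rho$ and $0<\delta\le\rho/20$,
\begin{equation}\label{eq:doubling}
M(\rho-\delta)\le C(\rho/\delta)^{2n+2}\bigl(M(0.9\rho)+\eps(\rho)\bigr).
\end{equation}
\end{claim*}

Let $\cG$ be the union of the sets $\cG(x,\delta)$ for $x\in N_{\rho-\delta}$. Its lines lie in $N_\rho$. By \eqref{eq:Lx}, on the part of $L_x$ where $\cos d(x,\cdot)\le\frac13$ we have $s\le\frac23s(x)$, and hence $r\le\sqrt{2/3}\,r(x)<0.82\rho$. Rotating, we see that each $L\in\cG$ carries a linear function $\ell$ with $|\ell|\le1$ and with $\ell>\frac13$ outside $N_{0.9\rho}$.

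On $L$, the function $\phi+\eps(\rho)$ is nonnegative and orthogonal to $\ell$. So its integral outside $N_{0.9\rho}$ is at most three times its integral inside. This gives
\[
\int_L|\phi|\le4\int_{L\cap N_{0.9\rho}}|\phi|+C\eps(\rho).
\]
Integrate over $\cG$ with the invariant measure, and apply Fubini's theorem on the space of pairs $(x,L)$. Among the lines through $x$, the set $\cG(x,\delta)$ has measure comparable to $\delta^{2n-2}$. By \eqref{eq:poly}, the left side becomes at least $c\,\delta^{2n-2}(\delta/\rho)^4M(\rho-\delta)$. If $y\in L\subset N_\rho$, then $L\in\cG(y,C\rho)$, since both $L$ and $L_y$ are $O(\rho)$-close to $L_0$. So the right side becomes at most $C\rho^{2n-2}(M(0.9\rho)+\eps(\rho))$. This proves the Claim.

Put $\widetilde M(\rho)=M(0.9\rho)$ and $\theta=18/19$. The Claim, at radius $\theta\rho$ and with $\delta=\theta\rho/20$, gives $\widetilde M(\rho)\le C_0(\widetilde M(\theta\rho)+\eps(\theta\rho))$. Since $M$ is flat, we may iterate indefinitely. For any fixed $0<\sigma<1$ we get
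\[
\widetilde M(\rho)\le\sum_{j\ge1}C_0^j\,\eps(\theta^j\rho)\le\eps(\rho)^{1-\sigma}\sum_{j\ge1}C_0^j\,\eps(\theta^j\rho)^\sigma\le C\eps(\rho)^{1-\sigma},
\]
because $\eps$ is nondecreasing and flat.

Now take $\delta=\eps(\rho)^\sigma$, which is at most $\rho/20$ for small $\rho$. By \eqref{eq:poly} and \eqref{eq:doubling},
\[
\int_{N_{\rho-\delta}}|\phi_x|\,dx\le C\delta^{-2n-2}\eps(\rho)^{1-\sigma}.
\]
Every point of $N_{\rho+\delta}$ is within $3\delta$ of the center of a $\delta$-ball in $N_{\rho-\delta}$. Apply \eqref{eq:taylor} to the tensor $\phi_x$, with $k\ge\max(l+2,1/\sigma)$. It bounds the derivatives of order at most $l+2$ on $N_{\rho+\delta}$ by $C\delta^{-4n-l-4}\eps(\rho)^{1-\sigma}$. Corollary \ref{cor:recover} then gives
\[
\max_{N_\rho}|h|\le C\eps(\rho)^{1-(4n+l+8)\sigma}.
\]
Choose $\sigma$ with $(4n+l+8)\sigma=\frac14$. The constants depend on $h$ only through the $C^k$ bound in \eqref{eq:taylor}.
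\end{proof}

This completes the proof of Theorem \ref{thm:jet}. Theorem \ref{thm:main} is the case $Y=(X,g)$ and $f=\mathrm{id}$, since $X$ is simply connected.

\section{Examples}

We now prove Theorem \ref{thm:sharp}, starting with part (1).

\begin{example}
On any projective space, consider the smooth tensor
\[
h=s^3\bigl(4\nabla^2s+\tfrac52\,s\,g_0\bigr).
\]
It is $O(r^6)$, and $|h|_2\le Cs^2$ on all of $X$. By \eqref{eq:hess}, its restriction to a round sphere is $2e\,g_0$ with $e=s^3(t+s/4)$. So \eqref{eq:ode} gives
\[
\cL h=s^2\bigl(p(6t-3s)+3t^2-st+\tfrac12s^2\bigr).
\]
The bracket is affine in $p\in[0,t]$. Its values at the endpoints are
\[
3t^2-st+\tfrac12s^2\ge\tfrac5{12}s^2\qquad\text{and}\qquad 9t^2-4st+\tfrac12s^2\ge\tfrac1{18}s^2 .
\]
Thus $\cL h\ge s^4/18$.

Any tangent plane $P$ makes an angle $\theta\in[0,\pi/2]$ with a plane of curvature $1$ at the same point, where $\kappa_{g_0}(P)=1-\frac34\sin^2\theta$. Hence, for small $\tau>0$,
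\[
\kappa_{g_0+\tau h}(P)\le1-c\theta^2-\tfrac1{18}\tau s^4+C\tau s^2\theta+C\tau^2s^4\le1-\tfrac1{20}\tau s^4 .
\]
So $g_0+\tau h$ has $0<\kappa\le1$ for small $\tau>0$. It has no plane of curvature $1$ off $L_0$, and therefore is not isometric to $g_0$.
\end{example}

Parts (2) and (3) use a collar construction of a familiar kind. Its hypothesis is suggested by \cite{ABB,PP}, and conformal extensions across a convex boundary appear in \cite{PV}. Our sign convention gives small balls positive principal curvatures.

\begin{proposition}\label{prop:flex}
Let $\Omega\ne X$ be a compact smooth domain whose boundary has at most one nonpositive principal curvature at each point. Then $X$ has metrics with $\kappa\le1$ and arbitrarily large volume that equal $g_0$ on $\Omega$.
\end{proposition}

\begin{proof}
On an outer collar write $g_0=d\tau^2+k_\tau$, and let $S=\frac12\partial_\tau k_\tau$. There is a metric $A$ on $\partial\Omega$ such that
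\begin{equation}\label{eq:mixed}
S(y,y)A(z,z)+S(z,z)A(y,y)-2S(y,z)A(y,z)>0
\end{equation}
for all independent $y,z$ tangent to $\partial\Omega$. Indeed, \eqref{eq:mixed} says that any two eigenvalues of $S$ relative to $A$ have positive sum. At one point this is achieved by making $A$ large in the direction of the least principal curvature. The condition is convex in $A$, so a partition of unity gives $A$ globally. Shrink the collar so that \eqref{eq:mixed} holds throughout, and fix $b>0$ with $S+bA>0$ there.

For small $\tau_1$, let $\chi$ be the multiple of $\exp(-1/\tau)$ with $\chi'(\tau_1)=b$. On $(0,\tau_1]$ we have $\chi=\tau^2\chi'$, $\chi''\ge\chi'/(2\tau^2)$ and $\chi'\le b$. Extend $g_0|_\Omega$ smoothly by $g'=d\tau^2+k_\tau+2\chi A$.

Every plane in the collar has a basis $z$, $v=y\cos\theta+\partial_\tau\sin\theta$, with $y,z$ orthonormal for $k_\tau$. Compare the curvature tensors of $g'$ and $g_0$, using the Riccati, Codazzi and Gauss equations. The component $R(\partial_\tau,z,z,\partial_\tau)$ changes by $-\chi''A(z,z)+O(\chi')$. The component $R(y,z,z,\partial_\tau)$ changes by $O(\chi')$. By \eqref{eq:mixed}, the change in $R(y,z,z,y)$ is at most $-c\chi'+O(\chi)$. So the change in $R(v,z,z,v)$ is at most
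\[
\chi'\bigl(-c\tau^{-2}\sin^2\theta+C|\sin\theta|-c\cos^2\theta+C\tau^2\bigr),
\]
with $c,C>0$ independent of $\tau_1$. This is negative if $\tau_1$ is small. Since $g'\ge g_0$, the metric $g'$ has $\kappa\le1$. Its level sets are strictly convex for $\tau$ in some interval $[\tau_2,\tau_1]$, by the choice of $b$.

Extend $g'$ to a metric on $X$ in any way. Choose a smooth function $u$ that vanishes on $\Omega\cup\{\tau\le\tau_2\}$, is positive elsewhere, and is a convex increasing function of $\tau$ on $[\tau_2,\tau_1]$. For $\Lambda>0$, the metric $\exp(2\Lambda u)g'$ satisfies
\[
\kappa(P)\le\exp(-2\Lambda u)\bigl(\kappa_{g'}(P)-\Lambda\operatorname{tr}_P\nabla^2u\bigr).
\]
On $\Omega\cup\{\tau\le\tau_1\}$ this is at most $1$, since $u$ is $g'$-convex there. On the rest of $X$, the function $u$ has a positive lower bound, so $\kappa\le1$ for large $\Lambda$. The volume tends to infinity with $\Lambda$.
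\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2) and (3)]
A closed ball of radius at least $\rho_X$ contains a copy of $H$, so it is rigid. Balls of radius less than $\pi/2$ are strictly convex. In $\CP^n$, the sphere of radius $\rho<\pi$ has one principal curvature $\cot\rho$, and the others equal $\frac12\cot(\rho/2)>0$. So Proposition \ref{prop:flex} applies to every ball of radius less than $\rho_X$. This proves (3).

Let $A$ be a proper closed subset of $H$. If $X=\CP^n$, then $A$ misses a point of the line $H$. It therefore lies in a ball of radius less than $\pi$ about the antipodal point of $H$, and is not rigid.

Otherwise, $A$ misses an interior point of the hemisphere $H$, and also its antipode in the round sphere containing $H$. Let $c$ be the equator with these two poles. Then $A$ lies in the interior of a tube $\Omega\subset X$ about $c$ of radius $\rho<\pi/2$. Since balls of radius less than $\pi/2$ are strictly convex, nearest points on $c$ are unique and nondegenerate in $\Omega$, and $\partial\Omega$ is smooth. At each boundary point, the $c$-Jacobi fields that vanish on $c$ span a hyperplane in $T\partial\Omega$. On this hyperplane the second fundamental form equals that of the sphere of radius $\rho$ about the foot point, so it is positive definite. By Proposition \ref{prop:flex}, $A$ is not rigid.
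\end{proof}

\end{document}
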